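\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\overline{\mathbf{M}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\git}{/\!/}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{From quasi-maps to stable maps in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Kontsevich space
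$\overline{\mathbf M}_{0,0}(\PP^{n-1},d)$ with the quotient
$\PP(\mathrm{Sym}^d\CC^2\otimes\CC^n)\git SL(2)$ for all $d,n\ge2$,
extending the theorem of Kiem and Moon for $d=3$. The natural birational
map is the composition of $2d-3$ weighted blow-ups followed by $2d-4$
ordinary blow-downs. The centers are smooth, and we identify them in
terms of spaces of stable maps of lower degree. For $n\ge3$, no shorter
sequence of weighted blow-ups with normal crossings resolves the map. We
also find the exact length of the shortest factorization with irreducible
centers. Finally, the unweighted statement of Kiem and Moon fails for
every $d\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d,n\ge2$, $V=\CC^n$, $G=PGL(2)$ and
$\bP=\PP(\mathrm{Sym}^d\CC^2\otimes V)$. The space of degree $d$
morphisms $\PP^1\to\PP^{n-1}$ modulo reparameterization is compactified
both by the GIT quotient of $\bP$ and by the coarse space $\bM$ of the
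stack of stable maps $\Mb=\Mb_{0,0}(\PP^{n-1},d)$. This gives a
birational map
\[
\bar\psi_0:\bP\git SL(2)\dashrightarrow\bM .
\]
Kiem and Moon \cite{KM} set the goal of factoring $\bar\psi_0$ into
blow-ups and blow-downs whose centers are moduli spaces of lower degree.
One blow-up suffices for $d=2$ \cite{Kiem}. For $d=3$ they obtained three
blow-ups followed by two blow-downs. In higher degree the base points can
collide. The closest general result is due to Musta\c t\v a and
Musta\c t\v a \cite{MM1,MM2} and Parker \cite{Par}: for odd $d$, the
inverse of $\bar\psi_0$ is a composition of weighted blow-ups along
\emph{local} embeddings. The images of these embeddings intersect
themselves, so the centers are singular. Hu, Lin and Shao \cite{HLS}
resolve the base point loci in $\bP$ by smooth blow-ups, and leave the
comparison with stable maps as a problem.

We give a factorization with smooth modular centers in every degree. To
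state it, call a partition $\lambda=(\lambda_1,\dots,\lambda_m)$
\emph{admissible} if $|\lambda|\le d$ and all $\lambda_i<d/2$. Its
\emph{rank} is $2|\lambda|-m$, which is at most $2d-3$. Let
$S_\lambda\subset S_m$ be the group permuting equal parts, and put
\[
\cN_\lambda=\Mb_{0,m}(\PP^{n-1},d-|\lambda|).
\]
A \emph{tail} of a genus zero curve is either of the two subcurves into
which a node divides it. A tail of a map in $\cN_\lambda$, of degree
$\delta$ and carrying the markings in $I$, is \emph{light} if
$\delta+\sum_{i\in I}\lambda_i<d/2$. Its \emph{rank} is $2\delta+|I|-1$.
Starting from $\cN_\lambda$, blow up, for decreasing $r\ge1$, the proper
transform of the locus of maps having disjoint light tails of total rank
$r$. We will see that these centers are smooth. Call the result
$\widetilde\cN_\lambda$, and put
\[
\widetilde\cB_\lambda=\widetilde\cN_\lambda\times_{(\PP^{n-1})^m}
\prod_{i=1}^m\Mb_{0,1}(\PP^{n-1},\lambda_i).
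\]
Finally, let $\cQ$ be the stack of stable quasi-maps whose base points
have multiplicity $<d/2$ and whose tails have degree $\ge d/2$ (see
\S\ref{ss:qm}). A blow-up of a coarse space will mean the map induced by
a blow-up of stacks.

\begin{theo}\label{main}
For all $d,n\ge2$, the map $\bar\psi_0$ is the composition of $2d-3$
weighted blow-ups followed by $2d-4$ ordinary blow-downs, along smooth
centers. More precisely, there are smooth proper Deligne--Mumford stacks
\[
\cQ=\cX_{2d-3}\leftarrow\cdots\leftarrow\cX_1\leftarrow\cX_0\cong
\cM_0\cong\cM_1\to\cdots\to\cM_{2d-3}=\Mb
\]
with the following properties, where $\lambda$ runs over the admissible
partitions of rank $j$.
\begin{enumerate}
\item $\cX_{j-1}\to\cX_j$ is a weighted blow-up with center
$\bigsqcup_\lambda[\widetilde\cN_\lambda/S_\lambda]$. Each part $k$ of
$\lambda$ contributes $n-1$ normal directions of weight $1$, and $n$
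normal directions of each of the weights $2,\dots,k$.
\item $\cM_{j-1}\to\cM_j$ is an ordinary blow-up with center
$\bigsqcup_\lambda[\widetilde\cB_\lambda/S_\lambda]$.
\item For odd $d$, $\cQ=[\bP^s/G]$. For even $d$, the coarse space of
$\cQ$ is a weighted Kirwan blow-up of $\bP\git SL(2)$ along $\PP^{n-1}$.
This center is disjoint from the first center in (1), so the two
blow-ups form a single step.
\end{enumerate}
\end{theo}

A few steps are trivial when $d$ or $n$ is small. For $d=3$ the
partitions are $1^3,1^2,1$, all weights are $1$, and we recover the five
centers of \cite[Theorem 1.2]{KM}. For $d=5$ the seven centers in (1) are
indexed by
\[
\{2^21\},\quad\{2^2,21^3\},\quad\{21^2,1^5\},\quad\{21,1^4\},\quad
\{2,1^3\},\quad\{1^2\},\quad\{1\}.
\]

Next we determine how short a factorization can be.

\begin{theo}\label{minimal}
Let $d\ge3$.
\begin{enumerate}
\item Consider sequences of weighted blow-ups of $[\bP^{ss}/G]$ along
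smooth centers, with deletion of closed substacks allowed, which end in a
proper Deligne--Mumford stack $\cY$ on which $\bar\psi_0$ is a morphism.
Require the exceptional divisor of each step to have smooth proper
transform in $\cY$. The least length of such a sequence is $2d-3$ for
$n\ge3$, and $d-3$ for $n=2$.
\item Consider factorizations $\cQ\leftarrow\cY\to\Mb$ in which both
arrows are sequences of weighted blow-ups along smooth \emph{irreducible}
centers, disjoint from the locus of morphisms $\PP^1\to\PP^{n-1}$. The
least numbers of blow-ups and of blow-downs are
\[
\sum_k\lfloor d/k\rfloor\qquad\text{and}\qquad
\sum_k\bigl(\lfloor d/k\rfloor-1\bigr).
\]
Here $1\le k<d/2$ if $n\ge3$, and $2\le k<d/2$ if $n=2$. One
factorization, with ordinary blow-downs, attains both minima.
\end{enumerate}
\end{theo}

The requirement in (1) holds whenever each center has normal crossings
with the earlier exceptional divisors.

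For $d\le3$, the steps in \cite{Kiem,KM} are ordinary blow-ups and
blow-downs of smooth $SL(2)$-varieties, and they exhibit $\bM$ as a
quotient of such a variety. This is impossible in every higher degree.

\begin{theo}\label{weights}
Let $Y$ be a smooth algebraic space with a proper $SL(2)$-action and an
equivariant birational map to $\bP$.
\begin{enumerate}
\item If $d\ge4$, the induced map $Y/SL(2)\dashrightarrow\bM$ is not an
isomorphism.
\item If $d\ge9$ and $Y\to\bP^{ss}$ is a morphism, the same holds with
$\bM$ replaced by the coarse space of any iterated ordinary blow-up of
$\Mb$ along smooth centers.
\end{enumerate}
\end{theo}

We do not decide (2) for $4\le d\le8$.

To prove Theorem \ref{main}, we measure a quasi-map by the sum of $2k-1$
over the multiplicities $k$ of its base points. In \S3 we show that the
locus where this number is largest is smooth, that a canonical weighted
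blow-up lowers the number, and that this blow-up is matched by an ordinary
blow-up on the side of stable maps. Iterating in \S4, we get two towers
which meet. Theorems \ref{minimal} and \ref{weights} are proved in \S5
and \S6.

Several ideas come from earlier work. Elementary modification is the
method of \cite{Kiem,KM}, and weighted blow-ups at multiple base points
appear in \cite{MM1}. The tower over $\Mb$ is a genus zero analogue of
the blow-ups of Vakil and Zinger \cite{VZ}, of radial alignment
\cite{RSW}, and of Ulyanov's polydiagonal compactification \cite{Ul}. The
blow-downs in Theorem \ref{minimal}(2) are those underlying Zhou's
entangled tails \cite{Zh}. Analogues of Theorem \ref{main}(3) for points
on $\PP^1$ are in \cite{KM2,DI}.

\section{Preliminaries}

We work over $\CC$, and ``locally'' refers to the \'etale topology.

\subsection{Quasi-maps}\label{ss:qm}
A \emph{quasi-map} is a triple $(C,L,s)$. Here $C$ is a connected
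projective nodal curve of genus zero, $L$ is a line bundle of degree $d$,
and $s\in H^0(L)\otimes V$ vanishes only at finitely many smooth points,
the \emph{base points}. The \emph{multiplicity} of a base point is the
order of vanishing of $s$.

Put $h=\lfloor(d-1)/2\rfloor$. For $0\le a\le h$, let $\cQ_a$ be the
stack of quasi-maps such that
\begin{itemize}
\item all multiplicities are at most $a$;
\item components with exactly one node have degree $>a$;
\item components with exactly two nodes have positive degree.
\end{itemize}
It is a smooth irreducible proper Deligne--Mumford stack
\cite[Proposition 1.7, Lemma 1.8]{MM2}. We have $\cQ_0=\Mb$, and we set
$\cQ=\cQ_h$. Since $H^1(L)=0$, the smoothing parameters of the nodes are
part of a coordinate system. So the reducible curves form a normal
crossing divisor, the \emph{boundary}. For a tail $e$ we write $\Delta_e$
for the corresponding local branch. Two tails of degree $<d/2$ are nested
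or disjoint. By stability, a proper subtail has smaller degree.

\subsection{Elementary modification}\label{ss:em}
Let $(\cC,L,s)$ be a family of quasi-maps over a smooth germ $(T,0)$, and
let $p$ be a base point of multiplicity $k$ on the central fiber. A
\emph{fiber coordinate} at $p$ is a function $x$ on $\cC$ restricting to
a coordinate centered at $p$ on that fiber. Trivializing $L$, we write
$s$ as
\[
F(x)=\sum_{\nu\ge0}F_\nu x^\nu,\qquad F_\nu\in\cO_T\otimes V .
\]
Suppose that $u\ne0$ vanishes at $0\in T$ and that $F\in(x,u)^k\otimes V$.
Blow up $(x,u)$, with exceptional divisor $E$, and regard $s$ as a section
of $L(-kE)\otimes V$. This is an \emph{elementary modification at $p$
with parameter $u$}.

The central fiber acquires a component of degree $k$ with coordinate
$y=x/u$, and in this chart the new section is $u^{-k}F(uy)$. On the new
component it is a polynomial of degree $k$ with leading coefficient
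$F_k(0)\ne0$. Thus the new node is not a base point. Its smoothing
parameter is $u$. We call the modification \emph{effective} if the new
component has no base point of multiplicity $k$.

For $a\le b\le h$ there is a birational morphism $c:\cQ_a\to\cQ_b$
replacing each maximal tail of degree $k\le b$ by a base point of
multiplicity $k$ (\cite[Proposition 1.3]{MM1}, \cite[Lemma 1.8]{MM2}).
Locally on $\cQ_a$, it contracts these tails and their subtails in order
of increasing degree. When its turn comes, a tail $e$ of degree $k$ is
irreducible, has only base points of multiplicity $<k$, and sweeps out a
$\PP^1$-bundle $E$ over $\Delta_e$. One blows $E$ down to a section and
descends $L(kE)$ and $s$. This reverses an effective elementary
modification whose parameter is an equation of $\Delta_e$.

\subsection{Weighted blow-ups}\label{ss:wb}
See \cite[\S3]{ATW}. A \emph{weighted center} supported on a smooth closed
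substack $Z$ of a smooth stack $\cX$ is a filtration
$\cO=I_0\supset I_1\supset\cdots$, trivial off $Z$, of the following local
form. There are coordinates $A_1,\dots,A_l$ cutting out $Z$, with positive
integer weights $w_i$, such that $I_r$ is generated by the monomials of
weight at least $r$.

The \emph{weighted blow-up} is the stack-theoretic Proj of
$\bigoplus I_r$. It is smooth, and it is proper over $\cX$. Over a chart
$T$ it is $[\widehat T/\CC^*]$, where
\[
\widehat T=\{(t,B,\tau)\in T\times(\CC^l\smallsetminus0)\times\CC:
A_i(t)=\tau^{w_i}B_i\},
\]
and $B_i,\tau$ have weights $w_i,-1$. The exceptional divisor is $\tau=0$.
A morphism to $\cX$ lifts to the weighted blow-up if the preimage of $Z$
supports a Cartier divisor, with local equation $\tau$, such that the
$A_i$ pull back to $\tau^{w_i}B_i$ and the $B_i$ have no common zero.

We also use two standard facts \cite[Appendices A and C]{FMN}.

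\begin{lemm}\label{std}
\textup{(1)} Two morphisms from a normal stack to a separated
Deligne--Mumford stack are isomorphic if they are so on a dense open
substack. This also holds relative to a base.

\textup{(2)} A proper, representable, quasi-finite birational morphism of
smooth Deligne--Mumford stacks is an isomorphism.
\end{lemm}

\section{A birational transformation}

Fix $a\ge0$, and call a base point \emph{heavy} if its multiplicity
exceeds $a$. Put $\rho(k)=2k-1$. If $a\ge1$, we also allow the choice
$\rho(k)=k-1$. All that matters is that, for $k,k_1,\dots,k_l>a$,
\begin{equation}\label{super}
\sum k_i\le k\ \Longrightarrow\ \sum\rho(k_i)\le\rho(k),
\quad\text{with equality only if }l=1,\ k_1=k .
\end{equation}
The \emph{rank} of a quasi-map is the sum of $\rho(k)$ over the
multiplicities of its heavy base points.

\subsection{The weighted center of a base point}
Keep the notation of \S\ref{ss:em}, and choose $\ell\in V^*$ with
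$\ell F_k(0)\ne0$. The function $\partial_x^{k-1}\ell F$ has a simple zero
at $p$ on the central fiber, so it cuts out a section. After translating
$x$ we may therefore assume that $\ell F_{k-1}=0$. We then call $x$
\emph{normalized}, and put
\[
A_{p,i}=F_{k-i}\qquad(1\le i\le k).
\]
Since $A_{p,1}$ takes values in $\ker\ell$, the vector
$A_p=(A_{p,i})_i$ has $nk-1$ components. We give those of $A_{p,i}$ weight
$i$. Normalization is preserved by base change.

\begin{lemm}\label{canon}
Let $\cO_T=J_0\supset J_1\supset\cdots$ be ideals with
$J_iJ_{i'}\subset J_{i+i'}$ and $J_1\subset\mathfrak m_0$. The following
are equivalent.
\begin{enumerate}
\item $A_{p,i}\in J_i\otimes V$ for $1\le i\le k$.
\item $F\in\sum_{i=0}^kJ_i\,x'^{\,k-i}\cO_{\cC}\otimes V$ for some fiber
coordinate $x'$ at $p$.
\end{enumerate}
In this case $(x',J_1)=(x,J_1)$.
\end{lemm}

\begin{proof}
If (1) holds, take $x'=x$. Assume (2). Up to a unit, $x'=x-z$ with
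$z\in\mathfrak m_0$. The coefficient of $(x-z)^{k-1}$ in $\ell F$ lies in
$J_1$. It equals
\[
\sum_{\nu\ge k}\binom{\nu}{k-1}\ell F_\nu\,z^{\nu-k+1},
\]
which is $z$ times a unit. Hence $z\in J_1$. So (2) holds with $x'=x$, and
this gives (1).
\end{proof}

Condition (2) involves no choices. The filtration generated by the
$A_{p,i}$ with their weights is the smallest one satisfying it, and is
therefore canonical.

Let $\xi$ be a family of quasi-maps over a smooth stack $\cX$ with a
normal crossing divisor $D$. We call $(\xi,D)$ \emph{regular} if, at every
point, the components of the $A_p$ for all heavy $p$, together with
equations of the branches of $D$, are part of a coordinate system.

Differentiating $F$ along a tangent vector of the base gives a class in
\begin{equation}\label{jet}
\bigl(V\otimes\CC[x]/(x^k)\bigr)\big/\ \CC\cdot\partial_xF .
\end{equation}
This class does not depend on the fiber coordinate or the trivialization.
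Indeed, changing them alters the derivative by multiples of $\partial_xF$
and $F$, and on the central fiber $F\equiv0$ and
$\partial_xF\equiv kF_k(0)x^{k-1}$ modulo $x^k$. In a normalized
coordinate the class is $dA_p$. Thus $(\xi,D)$ is regular if and only if,
at every point, the vectors tangent to all branches of $D$ surject onto
the direct sum of the spaces \eqref{jet} over the heavy base points.

\begin{lemm}\label{strat}
Near a point of rank $j$, the rank is at most $j$. It equals $j$ exactly
where $A_p=0$ for all heavy $p$.
\end{lemm}

\begin{proof}
On a nearby fiber, the base points close to $p$ are zeros of $\ell F$, so
their multiplicities add up to at most $k$. By \eqref{super} the rank
cannot increase. It is unchanged exactly when each heavy $p$ persists with
multiplicity $k$. Such a point is a zero of $\partial_x^{k-1}\ell F$, so
it is $x=0$, and it exists if and only if $A_p=0$.
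\end{proof}

\subsection{The blow-up}\label{ss:up}
Suppose that $(\xi,D)$ is regular and has rank at most $j$ everywhere,
where $j\ge1$. By Lemmas \ref{canon} and \ref{strat}, the locus $Z$ of
rank $j$ is smooth and closed, and the $A_p$ define a weighted center
supported on $Z$. Let $\pi:\cX'\to\cX$ be its weighted blow-up, with
exceptional divisor $E$. Put $D'=\pi^{-1}D+E$, which has normal crossings.

On a chart $\widehat T$ we have $A_{p,i}=\tau^iB_{p,i}$, so
$F\in(x,\tau)^k\otimes V$. Perform the elementary modification with
parameter $\tau$ at every heavy $p$. The centers $x=\tau=0$ form the
pull-back to $E$ of the \'etale multisection of heavy base points over
$Z$. Hence the modifications glue to a family $\xi'$ over $\cX'$.

\begin{prop}\label{up}
The pair $(\xi',D')$ is regular and has rank at most $j-1$ everywhere.
\end{prop}

\begin{proof}
Nothing changes off $E$. Over $\tau=0$, all heavy base points lie on the
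new components. The component over $p$ carries the polynomial
\begin{equation}\label{poly}
P_p(y)=F_ky^k+B_{p,1}y^{k-1}+\cdots+B_{p,k},\qquad \ell B_{p,1}=0 .
\end{equation}
Its base points have total multiplicity at most $k$. If one of them has
multiplicity $k$, then $P_p=F_k(y-y_0)^k$. The condition $\ell B_{p,1}=0$
then forces $y_0=0$ and $B_p=0$. Since some $B_p$ is nonzero,
\eqref{super} shows that the rank is less than $j$.

For regularity, vary the $B_p$ along $\tau=0$ with the point of $T$
fixed. These directions are tangent to all branches of $D'$. Independently
for each $p$, they change $P_p$ by an arbitrary $V$-valued polynomial of
degree $<k$ whose coefficient of $y^{k-1}$ lies in $\ker\ell$. Together
with $\partial_yP_p$, such polynomials span all polynomials of degree
$<k$. By the Chinese remainder theorem, the latter surject onto the sum of
the spaces \eqref{jet} at the base points of $P_p$. Since $\partial_yP_p$
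maps to zero in each summand, the criterion for regularity holds.
\end{proof}

\subsection{The matching ordinary blow-up}
Let $\phi:\cM\to\cX$ be a birational morphism of smooth proper
Deligne--Mumford stacks. We say that $\phi$ \emph{resolves} $(\xi,D)$ if,
at every point of $\cM$, there is a sequence of effective elementary
modifications of $\phi^*\xi$ at heavy base points such that
\begin{itemize}
\item no heavy base point remains on the central fiber;
\item the parameters, together with the pull-backs of equations of the
branches of $D$, are part of a coordinate system.
\end{itemize}

Let $u_p$ be the parameter of the modification at a heavy base point $p$
of $\phi^*\xi$ itself. Apply Lemma \ref{canon} with $J_i=(u_p^i)$. It
shows that this modification is centered on $(x,u_p)$ with $x$ normalized,
and that
\begin{equation}\label{div}
\phi^*A_{p,i}=u_p^i\,B^0_{p,i},\qquad B^0_p\ne0\text{ at the given point}.
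\end{equation}
The nonvanishing follows from effectivity and \eqref{poly}.

\begin{prop}\label{down}
In the setting of \S\ref{ss:up}, suppose that $\phi$ resolves $(\xi,D)$.
Then $W=\phi^{-1}(Z)_{\mathrm{red}}$ is smooth, and is locally defined by
the $u_p$. If $\cM'$ is the ordinary blow-up of $\cM$ along $W$, then
$\phi$ lifts to a morphism $\phi':\cM'\to\cX'$ which resolves $(\xi',D')$.
The map $\cM'\to\cM\times\cX'$ is quasi-finite.
\end{prop}

\begin{proof}
The description of $W$ follows from \eqref{div}. Locally on $\cM'$, write
$u_p=\tau u'_p$, where $\tau$ defines the exceptional divisor and the
$u'_p$ have no common zero. The pull-back of $A_{p,i}$ is
$\tau^i(u'_p)^iB^0_{p,i}$, so $\phi'$ exists by \S\ref{ss:wb}. On an
exceptional fiber of $\cM'\to\cM$ it is the map
\[
[u'_p]_p\longmapsto[(u'_p)^iB^0_{p,i}]_{p,i}
\]
from a projective space to a weighted projective space. This map is
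finite, which proves the last assertion.

The family $\phi'^*\xi'$ is the modification of the pull-back of $\xi$
along the ideals $(x,\tau)$. Fix a point of the exceptional divisor and a
heavy $p$. There are two cases.

If $u'_p$ is a unit, then $(x,\tau)=(x,u_p)$. So the first of the given
modifications at $p$ has already been made. We continue with the
pull-backs of the later ones.

If $u'_p$ vanishes, the new component, with coordinate $w=x/\tau$, carries
$F_kw^k$. The section $\tau^{-k}F(\tau w)$ lies in $(w,u'_p)^k\otimes V$,
so we may modify along $(w,u'_p)$. The resulting chart has coordinate
$y=w/u'_p=x/u_p$ and section $u_p^{-k}F(u_py)$. It is the pull-back of the
chart of the given modification at $p$. Hence our modification is
effective, and again we continue with the later ones.

The parameters now in use are the vanishing $u'_p$ and the later
parameters. Together with $\tau$ and the equations of $D$, they are part
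of a coordinate system on $\cM'$.
\end{proof}

\section{Main construction}

Fix $0\le a\le b\le h$, and let $N$ bound the rank on $\cQ_b$. Theorem
\ref{main} concerns the case $a=0$, $b=h$, $\rho(k)=2k-1$, $N=2d-3$. Other
cases are used in \S5.

\subsection{Blow-ups}\label{ss:tower}
Let $\xi_N$ be the universal family over $\cX_N=\cQ_b$, and let $D_N$ be
the boundary. If $R$ is the base divisor of a quasi-map $(C,L,s)$, then
$L(-R)$ has nonnegative degree on every component. Hence $H^1(L(-R))=0$,
and $H^0(L)\to H^0(L|_R)$ is onto. Varying $s$ with $(C,L)$ fixed, we see
that $(\xi_N,D_N)$ is regular. By \S\ref{ss:em}, it is resolved by
$\phi_N=c:\cM_N=\cQ_a\to\cQ_b$.

Apply Propositions \ref{up} and \ref{down} for $j=N,\dots,1$. We obtain a
commutative diagram
\begin{equation}\label{ladder}
\begin{CD}
\cM_0@>>>\cM_1@>>>\cdots@>>>\cM_N=\cQ_a\\
@V\phi_0VV@V\phi_1VV@.@VVcV\\
\cX_0@>>>\cX_1@>>>\cdots@>>>\cX_N=\cQ_b
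\end{CD}
\end{equation}
and families $\xi_j$ over $\cX_j$ of rank at most $j$. The lower row
consists of weighted blow-ups along smooth centers $Z_j\subset\cX_j$. The
upper row consists of ordinary blow-ups along smooth centers
$W_j\subset\cM_j$.

By construction, the coordinates defining each center are independent of
the equations of the pulled back boundary of $\cQ_b$ and of the earlier
exceptional divisors. By induction, each map $\cM_j\to\cQ_a\times\cX_j$ is
quasi-finite.

\subsection{Blow-downs}

\begin{prop}\label{meet}
The morphism $\phi_0$ is an isomorphism.
\end{prop}

\begin{proof}
The family $\xi_0$ has no heavy base points. In each $\xi_j$, a component
with exactly one node has degree $>a$. Indeed, this holds on $\cQ_b$, and
a new component has degree $k$ with $a<k\le b$. An old component that has
been modified has at least two nodes, unless it was the whole curve and
now has degree $d-k>a$.

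Contracting the components of degree zero with two nodes therefore gives a
morphism $\psi:\cX_0\to\cQ_a$. By Lemma \ref{std}(1), $\psi\circ\phi_0$ is
the composite of the upper row of \eqref{ladder}. The map
$\cM_0\to\cQ_a\times\cX_0$ is quasi-finite. It is also representable,
because ordinary blow-ups are. It equals $(\psi,\mathrm{id})\circ\phi_0$,
so $\phi_0$ is quasi-finite and representable. Now apply Lemma
\ref{std}(2).
\end{proof}

We next describe $W_j$. Let $q\in\cM_j$ lie over $f\in\cQ_a$. Let $\cF_q$
be the set of tails $e$ of $f$, of degree at most $b$, such that the
proper transform of $\Delta_e$ contains $q$. (A branch which is itself
blown up has empty proper transform.) For a set $J$ of tails of degree at
most $b$, put
\[
\Delta_J=\bigcap_{e\in J}\Delta_e,\qquad
\rho(J)=\sum_{e\in J}\rho(\deg e).
\]

\begin{lemm}\label{forest}
Let $j\ge1$. The proper transform of $\Delta_J$ contains $q$ if and only
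if $J\subset\cF_q$. If $J\subset\cF_q$ consists of disjoint tails, then
$\rho(J)\le j$. Equality holds exactly when $q\in W_j$ and $J$ is the set
of maximal elements of $\cF_q$. In that case $W_j$ is, near $q$, the
proper transform of $\Delta_J$.
\end{lemm}

\begin{proof}
We claim that the modifications resolving $\phi_j^*\xi_j$ at $q$ are
indexed by $\cF_q$ and are nested as these tails are. We also claim that
the one indexed by $e$ has multiplicity $\deg e$, and that its parameter
$u_e$ defines the proper transform of $\Delta_e$.

For $j=N$ this is \S\ref{ss:em}. In the proof of Proposition \ref{down},
we discard the maximal $e$ for which $u'_e$ is a unit, and replace $u_e$
by $u'_e$ for the other maximal $e$. So the claim persists.

All centers are thus coordinate subspaces in the $u_e$. Hence the proper
transform of $\Delta_J$ is the intersection of those of the $\Delta_e$,
$e\in J$. The maximal elements of $\cF_q$ correspond to the heavy base
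points of $\xi_j$ at $\phi_j(q)$, so their total rank is at most $j$. The
remaining assertions follow from \eqref{super} and Proposition
\ref{down}.
\end{proof}

Thus $W_j$ is the proper transform of the locus of quasi-maps having
disjoint tails, of degrees at most $b$, of total rank $j$. Exactly one
branch of this proper transform passes through each of its points.

\subsection{The centers}
Now let $a=0$, $b=h$ and $\rho(k)=2k-1$. By Lemma \ref{strat}, the
multiplicities of the base points are locally constant on $Z_j$. So
$Z_j=\bigsqcup Z_\lambda$ and $W_j=\bigsqcup W_\lambda$, over the
admissible $\lambda$ of rank $j$. The following proposition completes the
proof of Theorem \ref{main}(1) and (2). Note that $W_1$ is a divisor, so
$\cM_0\cong\cM_1$.

\begin{prop}
We have $W_\lambda\cong[\widetilde\cB_\lambda/S_\lambda]$ and
$Z_\lambda\cong[\widetilde\cN_\lambda/S_\lambda]$.
\end{prop}

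\begin{proof}
Put $\cB_\lambda=\cN_\lambda\times_{(\PP^{n-1})^m}
\prod\Mb_{0,1}(\PP^{n-1},\lambda_i)$. By homogeneity, the evaluation map
$\Mb_{0,1}(\PP^{n-1},k)\to\PP^{n-1}$ is a smooth fiber bundle. Its fiber
has dimension $nk-2$, and is connected because $\PP^{n-1}$ is simply
connected. So $\cB_\lambda$ is irreducible, and it is smooth over
$\cN_\lambda$ of relative dimension $n|\lambda|-2m$.

The stack $[\cB_\lambda/S_\lambda]$ parameterizes stable maps with a set
$J$ of disjoint tails of degrees $\lambda$. Its gluing map to $\Mb$ is
locally the inclusion of $\Delta_J$. By Lemma \ref{forest}, $W_\lambda$ is
obtained from it by blowing up, in turn, the pull-backs of the $W_i$ with
$i>j$.

Let $K$ be a set of disjoint light tails of the underlying map in
$\cN_\lambda$, of total rank $r$. Regard them as tails of the glued curve.
Adjoin those members of $J$ that lie in none of them, and call the result
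$K^+$. Since
\[
2\Bigl(\delta+\sum_{l\in I}\lambda_l\Bigr)-1-\sum_{l\in I}(2\lambda_l-1)
=2\delta+|I|-1,
\]
we have $\rho(K^+)=j+r$.

Let $q\in\cM_i$ lie on the proper transform of $\Delta_J$. Then
$J\subset\cF_q$, so the set of maximal elements of $\cF_q$ has the form
$K^+$. By Lemma \ref{forest}, $q\in W_i$ if and only if $\cF_q$ contains a
set $K$ of rank $i-j$. This $K$ is then unique, and $W_i$ cuts the proper
transform of $\Delta_J$ in the smooth locus $\{u_e=0:e\in K\}$.

So our centers are the pull-backs, under the smooth surjection
$\cB_\lambda\to\cN_\lambda$, of the centers defining
$\widetilde\cN_\lambda$. The latter are therefore smooth, and
$W_\lambda\cong[\widetilde\cB_\lambda/S_\lambda]$. In particular
$Z_\lambda=\phi_j(W_\lambda)$ is irreducible.

Over $Z_\lambda$, the series $F$ at each base point is $x^k$ times a
nonvanishing vector. Divide by these factors, mark the base points and
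stabilize. This defines
\[
g:Z_\lambda\to[\cN_\lambda/S_\lambda].
\]
The locus in $\cQ$ of quasi-maps with smooth domain and multiplicities
$\lambda$ is untouched by the earlier blow-ups. It is open in $Z_\lambda$,
and $g$ maps it isomorphically onto the locus of maps with smooth domain.
So $g$ is birational. By Lemma \ref{std}(1), $g\circ\phi_j$ is the natural
projection from $W_\lambda$.

Since $\cM_j\to\Mb\times\cX_j$ is quasi-finite, each fiber of
$W_\lambda\to Z_\lambda$ maps quasi-finitely to a fiber of
$[\cB_\lambda/S_\lambda]\to[\cN_\lambda/S_\lambda]$. Its dimension is thus
at most $n|\lambda|-2m$. This number equals
$\dim W_\lambda-\dim Z_\lambda$, because the two codimensions are $m$ and
$n|\lambda|-m$. Both stacks are smooth, so $W_\lambda\to Z_\lambda$ is
faithfully flat.

Invertibility of an ideal descends along a faithfully flat map. Hence $g$
lifts, one blow-up at a time, to
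$\tilde g:Z_\lambda\to[\widetilde\cN_\lambda/S_\lambda]$. The composite
$\tilde g\circ\phi_j$ is the smooth projection from $W_\lambda$, so the
differential of $\tilde g$ is everywhere surjective. Thus $\tilde g$ is
\'etale, proper and birational, and is therefore an isomorphism.
\end{proof}

\subsection{The GIT quotient}\label{ss:git}
The stack $[\bP/G]$ parameterizes quasi-maps with smooth domain. By the
Hilbert--Mumford criterion, a point is stable (resp.\ semistable) when all
multiplicities are $<d/2$ (resp.\ $\le d/2$). For odd $d$, all curves in
$\cQ$ are smooth, so $\cQ=[\bP^s/G]$.

Let $d=2k$. The boundary of $\cQ$ is then a smooth divisor, consisting of
curves with two components of degree $k$. Let $\Gamma\subset\bP^{ss}$ be
the locus with two base points of multiplicity $k$, so that
$\Gamma\git SL(2)=\PP^{n-1}$. The tautological family on $\bP^{ss}$ is
regular, by the argument of \S\ref{ss:tower}. Apply \S\ref{ss:up}
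equivariantly, with $a=k-1$. We get a weighted blow-up of $[\bP^{ss}/G]$
along $[\Gamma/G]$.

Delete the locus where the modified family has a base point of
multiplicity $k$. By \eqref{poly}, this is the proper transform of the
strictly semistable locus. We call the remaining stack $\cK$ the
\emph{weighted Kirwan blow-up}; compare \cite{Kir}.

\begin{prop}
The stack $\cK$ is the square root stack $\cK'$ of $\cQ$ along its
boundary.
\end{prop}

\begin{proof}
Over the exceptional divisor of $\cK$, the curves are chains of degrees
$k,0,k$, and both nodes have parameter $\tau$. Contracting the middle
component gives a family in $\cQ$ whose node has parameter $\tau^2$. This
defines $\cK\to\cK'$.

Conversely, the node over $\cK'$ has local equation $xx'=\tau^2$. Blowing
up $x=x'=\tau=0$ produces such a chain. Contracting its two ends as in
\S\ref{ss:em} gives a morphism $\cK'\to[\bP^{ss}/G]$. The resulting family
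has effective modifications with parameter $\tau$ at both base points, so
\eqref{div} lifts this morphism to $\cK$.

The two operations on curves are mutually inverse. Hence the two
composites are morphisms over $[\bP^{ss}/G]$ and over $\cQ$ respectively.
They are identities on dense open substacks, and Lemma \ref{std}(1)
applies.
\end{proof}

Thus $\cK$ and $\cQ$ have the same coarse space. Our centers are
transversal to the boundary of $\cQ$. So the base change of \eqref{ladder}
to $\cK$ consists of blow-ups of the same types, with the same coarse
spaces.

An admissible partition of rank $2d-3$ has three parts with sum $d$. It
cannot occur on a curve with two components, since each would have to
carry at least two base points. In $\bP$, a collision of two of the three
points gives a multiplicity $>d/2$. So the first center is closed in
$[\bP^{ss}/G]$ and disjoint from $[\Gamma/G]$. This completes the proof of
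Theorem \ref{main}.

\section{Shortest factorizations}

If $n=2$ and $d\ge3$, then $c:\cQ_0\to\cQ_1$ is an isomorphism by Lemma
\ref{std}(2). Indeed, a pointed map of degree one to $\PP^1$ has no
automorphisms and is determined by the image of its marked point.

\subsection{Proof of Theorem \ref{minimal}(1)}
For $n\ge3$, Theorem \ref{main} gives a sequence of length $2d-3$. Its
exceptional divisors have smooth proper transforms by \S\ref{ss:tower}.

For $n=2$, use \eqref{ladder} with $a=1$, $b=h$ and $\rho(k)=k-1$. The
rank $|\lambda|-m$ is at most $d-3$. For even $d$, equality requires three
parts with sum $d$, so the first step merges with the Kirwan blow-up as in
\S\ref{ss:git}. This gives length $d-3$.

For the lower bound, let $\psi:\cY\to\bM$ result from $N$ steps. We choose
a divisor $\Delta\subset\bM$ and a stable map $f$ without automorphisms.
\begin{itemize}
\item If $n\ge3$, let $\Delta$ be the boundary. Let the dual graph of $f$
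be a trivalent tree with $d$ leaves, mapped to distinct concurrent lines.
It has $r=2d-3$ nodes.
\item If $n=2$, we may assume $d\ge4$. Let $\Delta$ be the locus of curves
with a node whose two sides both have degree at least $2$. Let $f$ be a
general chain of degrees $2,1,\dots,1,2$. It has $r=d-3$ nodes.
\end{itemize}
In both cases $\bM$ is smooth at $f$, and $\Delta$ is given there by
$u_1\cdots u_r=0$, where the $u_i$ are part of a coordinate system.

The general point of a divisor in $\bP$ has no base point if $n\ge3$, and
at most one simple base point if $n=2$. So it does not map to $\Delta$.
Since $\Delta$ is $\mathbb Q$-Cartier, $\psi^{-1}\Delta$ has pure
codimension one. It is therefore contained in the union of the $N$ smooth
exceptional divisors.

Cover the compact set $\psi^{-1}(f)$ by finitely many analytic charts. We
may choose them so that, on each, every $\psi^*u_i$ is a unit times a
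monomial in the equations of at most $N$ divisors.

Given $w\in\ZZ_{>0}^r$, choose an arc through $f$ along which $u_i$ has
order $w_i$. After a ramified base change it lifts to one of the charts.
So $w$ lies in a subspace of $\mathbb Q^r$, of dimension at most $N$, that
depends only on the chart. Finitely many proper subspaces cannot cover
$\ZZ_{>0}^r$. Hence $N\ge r$. \qed

\subsection{Proof of Theorem \ref{minimal}(2)}
Let $k$ lie in the stated range, and let $\Delta_k\subset\Mb$ be the
divisor of maps with a tail of degree $k$. For $1\le m\le d/k$, let
$\Sigma_{k,m}\subset\Mb$ be the locus of maps consisting of a smooth
central component with $m$ smooth tails of degree $k$. It is irreducible,
and so is its $m$-sheeted cover choosing one of these tails. Indeed, both
are quotients of an open substack of $\cB_{(k^m)}$.

\emph{Existence.} Take $(a,b)=(k-1,k)$ in \eqref{ladder}. By Lemma
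\ref{forest}, the nonempty $W_j$ are the proper transforms of the closures
of the images of the $\Sigma_{k,m}$. So they, and their images $Z_j$, are
irreducible. The one with $m=1$ is a divisor. We obtain a factorization
\begin{equation}\label{wall}
\cQ_k\leftarrow\mathcal R_k\to\cQ_{k-1}
\end{equation}
with $\lfloor d/k\rfloor$ weighted blow-ups and $\lfloor d/k\rfloor-1$
ordinary blow-downs.

We concatenate these diagrams for decreasing $k$, starting from
$\cY_h=\cQ$. Suppose that $\cY_k\to\cQ_k$ is a sequence of ordinary
blow-ups with smooth irreducible centers. Suppose also that it is locally
pulled back from a sequence of toric blow-ups, by the equations $t$ of the
boundary branches.

All stacks and centers in \eqref{wall} are smooth over the $t$-space, by
\S\ref{ss:tower}. Base change along $\cY_k\to\cQ_k$ therefore gives
\[
\cY_k\leftarrow\cY_{k-1}:=\mathcal R_k\times_{\cQ_k}\cY_k
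\to\cQ_{k-1}\times_{\cQ_k}\cY_k\to\cQ_{k-1}.
\]
The first two arrows are blow-ups of the same types and numbers as in
\eqref{wall}. The third is the pull-back of the sequence $\cY_k\to\cQ_k$.

The centers remain smooth. They remain connected because we pull back by
proper maps with connected fibers. Moreover, $\cY_{k-1}\to\cQ_{k-1}$ is
again locally toric in the boundary equations. At the end of the range of
$k$ we reach $\Mb$, with the stated numbers of steps.

\emph{Lower bound.} Let $\cQ\leftarrow\cY\to\Mb$ be any factorization as
in the statement. Let $m\ge2$ and $f\in\Sigma_{k,m}$. We claim that
$\cY\to\Mb$ is not an isomorphism over $f$.

On a small \'etale neighborhood $U$ of $c(f)$, the base points
$p_1,\dots,p_m$ define loci $\{A_{p_i}=0\}$ of codimension $nk-1\ge2$. By
\eqref{div}, the $i$-th branch of $\Delta_k$ at $f$ maps into the $i$-th
locus and into no other. So the $m$ branches lie on distinct irreducible
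components of $\Delta_k\times_\cQ U$.

Since $\Delta_k$ is contracted in $\cQ$, it arises as the exceptional
divisor $E$ of one step of $\cY\to\cQ$. As $E$ is smooth, the irreducible
components of $E\times_\cQ U$ are disjoint, and so are their proper
transforms. Hence the $m$ branches are separated in $\cY$, which proves
the claim.

Now take the first blow-up of $\Mb$ whose center $S$ has image containing
the generic point of $\Sigma_{k,m}$. Near that point the earlier blow-ups
are isomorphisms. There, $S$ is smooth and lies between $\Sigma_{k,m}$ and
the boundary. Each germ of $S$ lies in one of the $m$ branches. The
$m$-sheeted cover is irreducible, so it lies in all of them. Thus the
image of $S$ is the closure of $\Sigma_{k,m}$.

Consequently each pair $(k,m)$ with $m\ge2$ requires its own blow-down.
The resulting exceptional divisors and the $\Delta_k$ are distinct, and
all are contracted in $\cQ$. A weighted blow-up with irreducible center
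creates at most one divisor, so there are at least
$\sum_k\lfloor d/k\rfloor$ blow-ups. \qed

\section{The weights cannot be removed}

The $SL(2)$-action on $Y$ factors through $G$, and it is generically free
for $d\ge3$. A germ of $Y/G$ has the form $S/H$, where $S$ is a smooth
slice and the finite group $H\subset G$ acts faithfully on $S$.

We use the theorems of Chevalley--Shephard--Todd and Prill \cite{Pr}. If
$R\subset H$ is generated by the reflections, then the germ $S/H$
determines the group $H/R$, and it is smooth if and only if $R=H$.

\subsection{Proof of Theorem \ref{weights}(1)}
Suppose that $Y/G=\bM$. Consider tails that are double covers of lines,
ramified at the node. Define a stable map $f$, otherwise general, as
follows.
\begin{itemize}
\item For $d\ge6$, attach three such tails to a component of degree $d-6$.
\item For $d=5$, attach two such tails to a line.
\item For $d=4$, glue two such tails to each other.
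\end{itemize}
The deck transformations generate $\mathrm{Aut}(f)$, which is $(\ZZ/2)^3$
in the first case and $(\ZZ/2)^2$ in the others.

On the deformation space, each deck transformation negates the parameter
of its node. It also negates the derivative of the map along its tail at
that node. These derivatives deform freely and independently, since
$f^*T_{\PP^{n-1}}$ is ample on the tails. So no element of
$\mathrm{Aut}(f)$ is a reflection. Hence $H/R\cong\mathrm{Aut}(f)$ for the
stabilizer $H$ of a point of $Y$ over $f$.

Finite subgroups of $G$ are generated by two elements. This excludes
$d\ge6$.

For $d=4,5$, the classification of finite subgroups of $G$ shows that $H$
is dihedral and $R=[H,H]$. But commutators have determinant one, so $R$
contains no reflection. Thus $R=1$, and $H$ is a Klein four-group acting
without reflections.

Let $d=5$. If a finite abelian group fixes a smooth point, then it fixes a
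point on every proper variety receiving an equivariant rational map
\cite[Proposition A.2]{RY}. So $H$ fixes a point of $\bP$. Its preimage in
$SL(2)$, the quaternion group, then has a character with value $(-1)^5$ at
$-1$. This is impossible, because $-1$ is a commutator.

Let $d=4$. Since $H$ contains no reflection, $G$ acts freely over the
generic point of the divisor $\Delta_2$. So $(Y\times\PP^1)/G$ is a smooth
conic over the local ring of $\bM$ at that point. Its generic fiber is the
domain of the generic stable map. The Brauer class of this domain is
therefore unramified along $\Delta_2$.

On the other hand, the universal curve over the same ring has an equation
\[
X_0^2-\gamma X_1^2=uX_2^2,
\]
with $u$ a uniformizer and $\gamma$ a unit. The residue of $\gamma$ is not
a square, because the double cover of $\Delta_2$ ordering the two
components is irreducible. Hence the quaternion algebra $(\gamma,u)$ is
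ramified, a contradiction. \qed

\subsection{Proof of Theorem \ref{weights}(2)}
We adapt an example of Koll\'ar \cite[2.29]{Ko}. Attach a cyclic fourfold
cover of a line, at a ramification point, to a general map of degree
$d-4$. The resulting stable map $f$ has automorphism group $\mu_4$. Since
$d\ge9$, its image $c(f)$ is a stable point with trivial stabilizer. So
$Y/G$ is smooth over $c(f)$.

The tangent space at $f$ contains all nontrivial characters of $\mu_4$, in
the directions $B_{p,1},B_{p,2},B_{p,3}$ of \eqref{poly}. We claim that
the existence of a fixed point with two distinct nontrivial tangent
characters $\alpha,\beta$ survives any ordinary smooth blow-up. Suppose
the point lies on the center.
\begin{itemize}
\item If both eigenlines are tangent to the center, take any fixed point
of the exceptional fiber.
\item If exactly one is normal, take the point it defines. Both $\alpha$
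and $\beta$ occur there.
\item If both are normal, the points they define have characters
$\{\alpha,\beta-\alpha\}$ and $\{\beta,\alpha-\beta\}$. One of these pairs
is distinct, since otherwise $3\alpha=0$.
\end{itemize}

So every iterated ordinary blow-up of $\Mb$ has a point over $f$ with
stabilizer $\mu_4$ whose generators are not reflections. The coarse space
is singular at this point, and therefore differs from $Y/G$. \qed

\end{document}
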